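\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=3.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Cubical covers and homotopy via reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cubes of a fine grid which meet a compact set of positive reach in $\RR^n$ form a complex with the homotopy type of the set. The ratio of reach to grid size needed for this has order exactly $n^{3/2}$. For smooth manifolds of dimension $d$ a ratio of order $n\sqrt d$ suffices, and round spheres show that this is optimal when $n\geq 3(d+1)$. We also find the asymptotically optimal ratio for binary images of $r$-regular sets, which is $(1/4+o(1))n$.
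\end{abstract}

\maketitle

\section{Introduction}

Replacing a shape by a union of grid cubes is a basic step in computational homology \cite{KMM} and in image analysis \cite{Pavlidis, Serra}. The computation that follows is exact, but it describes the original shape only if this first step preserves topology. In this paper we determine how fine the grid has to be, in terms of the \emph{reach} of the shape and the dimension.

We work with a translate $\Gamma$ of $\delta\ZZ^n$ and call $\delta$ the grid size. The \emph{voxel} of $p\in\Gamma$ is the closed cube $Q_p=p+[-\delta/2,\delta/2]^n$.

\begin{defn*}
The \emph{outer cover} $U(X)$ of a compact set $X\subset\RR^n$ is the union of all voxels that meet $X$.
\end{defn*}

The outer cover makes sense in any codimension, and it is natural to ask whether it is homotopy equivalent to a smooth $X$ once $\delta$ is small. Evako \cite{Evako} reports that this was so in all of his computer experiments. Bauer, Hien, Junge and Mischaikow \cite[Proposition C.1]{BHJM} prove that the outer cover of a convex set is acyclic. Platt and S\'anchez Gal\'an \cite{PS} use the reach to select boxes along a plane curve whose union has the Betti numbers of the curve. Cubical approximations of offsets are also known to approximate persistent homology \cite{CKR}, but such results do not exclude spurious classes in a single complex. To our knowledge the general question has remained open, even without a bound on $\delta$.

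The difficulty is that $X$ may be tangent to faces of the grid at every resolution. The intersection of $X$ with a voxel can then have arbitrarily complicated topology, so the nerve argument used for unions of balls \cite{NSW, Attali} is not available. Our first result answers the question.

\begin{thm*}[\ref{thm:reach} and \ref{thm:manifold}]
Let $X\subset\RR^n$ be compact with reach at least $\tau$. The inclusion $X\subset U(X)$ is a homotopy equivalence if
\begin{enumerate}
\item $\tau>(2n+1)\sqrt n\,\delta$, or if
\item $X$ is a smooth closed submanifold of dimension $d$ and $\tau>18\,n\sqrt{d+1}\,\delta$.
\end{enumerate}
\end{thm*}

No transversality to the grid is assumed. The theorem applies in particular to every smooth compact real algebraic variety.

For unions of balls it is enough that the reach exceed a constant multiple of the sampling error \cite{NSW}. One might therefore expect a condition of order $\sqrt n\,\delta$, the diameter of a voxel. This is false already for round circles.

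\begin{thm*}[\ref{thm:sphere}]
There is an absolute constant $c>0$ such that for all $d\geq1$ and $n\geq3(d+1)$ some round $d$-sphere in $\RR^n$ of radius at least $c\,n\sqrt{d+1}\,\delta$ is not homotopy equivalent to its outer cover.
\end{thm*}

Taking $d+1=\lfloor n/3\rfloor$ shows that the order $n^{3/2}$ in (1) is optimal as well.

Section \ref{sec:images} concerns the other standard discretization. Here a solid $D$ is known only through its \emph{binary image} $A=D\cap\Gamma$, also called its Gauss digitization. Two complexes are in common use: the union $T(A)$ of the voxels of $A$, and the union $V(A)$ of the lattice cubes with all vertices in $A$. The classical hypothesis is that $D$ is \emph{$r$-regular}, meaning that a ball of radius $r$ rolls on both sides of its boundary.

The planar sampling theorems for such sets are due to Pavlidis \cite{Pavlidis} and Serra \cite{Serra}. In arbitrary dimension, Stelldinger and K\"othe \cite{SK} showed that the connected components of $D$ and of its complement, and their nesting, are preserved when $r>\sqrt n\,\delta/2$. In $\RR^3$ the set $T(A)$ can fail to be homeomorphic to $D$ on arbitrarily fine grids, but it can be repaired \cite{SLS}. Mischaikow and Wanner \cite[Theorem 1.2]{MW} state, with no bound on the grid size, that nodal domains have the correct cubical homology on sufficiently fine grids. Isotopic meshes can be obtained in any dimension if one has access to a defining function \cite{PV, Galehouse, BW}. We determine the resolution at which the image itself has the correct homotopy type.

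\begin{thm*}[\ref{thm:image} and \ref{thm:quarter}]
If $D\subset\RR^n$ is $r$-regular and $r\geq(n/4+10\sqrt n)\,\delta$, then $T(D\cap\Gamma)$ and $V(D\cap\Gamma)$ are homotopy equivalent to $D$. For both complexes the constant $1/4$ is optimal, even for the Euler characteristic.
\end{thm*}

The lower order term is not optimized, and for $n\leq3$ the results quoted above have better constants.

All the positive results are proved by changing the complex one voxel or vertex at a time and showing that each step is a collapse. This scheme is familiar from the simple points of digital topology \cite{KR} and from discrete Morse theory \cite{BB, Forman, RWS}. The work lies in deducing from the reach that no step is critical, and in constructing critical steps at the matching scale.

\section{Geometrical background}\label{sec:background}

After scaling we may and will assume in all proofs that $\delta=1$. We write $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm and $e_1,\dots,e_n$ for the standard basis.

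Let $X\subset\RR^n$ be compact and non-empty, and put $X_t=\{y:\dist(y,X)\leq t\}$. The set $X$ has \emph{reach at least $\tau$} if every point $z$ with $\dist(z,X)<\tau$ has a unique nearest point $\pi(z)\in X$. We need the following facts from \cite[Theorem 4.8]{Federer}.

\begin{enumerate}
\item[(F1)] The map $\pi$ is continuous. Hence $X\subset X_t$ is a homotopy equivalence for $t<\tau$.
\item[(F2)] At a point $z$ with $0<\dist(z,X)<\tau$ the distance function is differentiable, with gradient $a=(z-\pi(z))/|z-\pi(z)|$.
\item[(F3)] Let $x=\pi(z)$ and $a$ be as in (F2), or let $X$ be a submanifold and $a$ a unit normal at $x\in X$. Then
\[
\langle a,x'-x\rangle\leq\frac{|x'-x|^2}{2\tau}\qquad\text{for all }x'\in X.
\]
Equivalently, the open ball of radius $\tau$ about $x+\tau a$ misses $X$.
\end{enumerate}

A compact set $D\subset\RR^n$ is \emph{$r$-regular} if for every $b\in\partial D$ there is a unit vector $\nu$ such that the open ball of radius $r$ about $b-r\nu$ lies in $D$ and the one about $b+r\nu$ misses $D$. Let $\rho$ be the signed distance to $\partial D$, negative in the interior, and put $D_t=\{\rho\leq t\}$. The function $\rho$ is $1$-Lipschitz and $\rho(b+s\nu)=s$ for $|s|\leq r$. Every point with $|\rho|<r$ is uniquely of this form. Moving along these normal segments shows that $D_s\subset D_t$ is a homotopy equivalence for $-r<s\leq t<r$. We recall the proof of a standard estimate.

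\begin{lemma}\label{lem:signed}
Let $0\leq t<r$. On $\{|\rho|\leq t\}$ the function $\rho$ is differentiable, $|\nabla\rho|=1$, and $\nabla\rho$ is $(r-t)^{-1}$-Lipschitz.
\end{lemma}

\begin{proof}
Put $u=r-t$ and let $x=b+\rho(x)\nu$ be a point of the set. Then $\rho(x\pm u\nu)=\rho(x)\pm u$, so
\[
u-|y-x-u\nu|\leq\rho(y)-\rho(x)\leq|y-x+u\nu|-u
\]
for all $y$. Hence $\nabla\rho(x)=\nu$. For a second point $x'$ with gradient $\nu'$ we have
\[
|\pm(x-x')+u(\nu+\nu')|\geq2u\pm(\rho(x)-\rho(x')).
\]
These two lengths add up to at least $4u$, so their squares add up to at least $8u^2$. This gives $|x-x'|^2\geq u^2(4-|\nu+\nu'|^2)=u^2|\nu-\nu'|^2$.
\end{proof}

We will compare continuous and cubical filtrations by interleaving them.

\begin{lemma}\label{lem:six}
Let $Y_1\subset Y_2\subset Y_3\subset Y_4$. If $Y_1\subset Y_3$ and $Y_2\subset Y_4$ are homotopy equivalences, then so are all the inclusions.
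\end{lemma}

\begin{proof}
The inclusion $Y_2\subset Y_3$ has a right and a left homotopy inverse, so it is a homotopy equivalence. The rest follows by composition.
\end{proof}

\section{Blocks and collapses}\label{sec:collapse}

For $s,s'\in\{-1,0,1\}^n$ write $s'\preceq s$ if $s'$ is obtained from $s$ by replacing some entries, possibly none, by zero. For $p\in\Gamma$ define the \emph{block}
\[
B(p,s)=\{p+s':s'\preceq s\}.
\]
Its convex hull $C(p,s)$ is a \emph{lattice cube}, and all lattice cubes with vertex $p$ arise in this way. Dually,
\[
Q_p^s=\{y\in Q_p:y_i=p_i+s_i/2\text{ whenever }s_i\neq0\}
\]
is a face of $Q_p$ of dimension $n-\dim C(p,s)$. It lies in the voxel $Q_q$ exactly when $q\in B(p,s)$. For a finite set $A\subset\Gamma$, let $T(A)$ be the union of the voxels $Q_p$ with $p\in A$, and let $V(A)$ be the union of the lattice cubes, of all dimensions, whose vertices lie in $A$.

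\begin{defn}\label{def:regular}
Let $p\in S\subset\Gamma$ and put $\Lambda=\{s:B(p,s)\subset S\}$. We call $p$ \emph{regular for $S$} if the following holds after reflecting some coordinates. There are a set $N\subset\{1,\dots,n\}$ and a map $j:\Lambda\to N$, where $j(s)$ depends only on the entries of $s$ outside $N$, such that for every $s\in\Lambda$, with $j=j(s)$,
\begin{enumerate}
\item[(i)] $s_j\neq-1$, and
\item[(ii)] if $s_j=0$, then $s+e_j\in\Lambda$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:collapse}
Let $A\subset\Gamma$ be finite.
\begin{enumerate}
\item If $p\notin A$ is regular for $\Gamma\setminus A$, then $T(A\cup\{p\})$ collapses onto $T(A)$.
\item If $p\in A$ is regular for $A$, then $V(A)$ collapses onto $V(A\setminus\{p\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Lambda$ is closed downwards under $\preceq$. By (i) and (ii) it is therefore partitioned into pairs $(s,s+e_{j(s)})$ with $s_{j(s)}=0$. List these as $(s^1,t^1),(s^2,t^2),\dots$, ordered first by the number of non-zero entries outside $N$ and then by the total number of non-zero entries of $s^i$.

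Every $u\preceq t^i$ other than $s^i$ and $t^i$ belongs to an earlier pair. This is clear if $u$ has fewer non-zero entries outside $N$. Otherwise $j(u)=j(s^i)$, and the first member of the pair of $u$ lies strictly below $s^i$.

In case (1), the faces of $T(A\cup\{p\})$ outside $T(A)$ are the $Q_p^s$ with $s\in\Lambda$, and the faces containing $Q_p^s$ are the $Q_p^u$ with $u\preceq s$. Remove the pairs in the listed order. When we reach the $i$th pair, $Q_p^{t^i}$ is a free face of $Q_p^{s^i}$.

In case (2), the cubes of $V(A)$ outside $V(A\setminus\{p\})$ are the $C(p,s)$ with $s\in\Lambda$. Remove the pairs in the reverse order. When we reach the $i$th pair, $C(p,s^i)$ is a free face of $C(p,t^i)$.
\end{proof}

\section{Outer covers}\label{sec:outer}

\subsection{Sets of positive reach}
We add voxels to $U(X)$ in order of their distance from $X$. The key observation is that all the blocks relevant to one step have the same supporting half-space.

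\begin{thm}\label{thm:reach}
Let $X\subset\RR^n$ be compact with reach at least $\tau$. If $\tau>(2n+1)\sqrt n\,\delta$, then $X\subset U(X)$ is a homotopy equivalence.
\end{thm}

\begin{proof}
Put $g(p)=\dist(Q_p,X)$ and let $U'$ be the union of the voxels with $g\leq\sqrt n$. Then
\[
X\subset U(X)\subset X_{\sqrt n}\subset U'.
\]
By (F1) and Lemma \ref{lem:six} it suffices to show that $U'$ collapses onto $U(X)$.

Starting from $U(X)$, add the voxels with $0<g\leq\sqrt n$ in order of non-decreasing $g$, breaking ties arbitrarily. Consider the step that adds $Q_p$. Let $t=g(p)$ and let $S$ be the set of grid points whose voxels are not present before this step. Then $g\geq t$ on $S$, and $S$ contains every point with $g>t$. By Lemma \ref{lem:collapse} we need to show that $p$ is regular for $S$.

Choose $z\in Q_p$ with $\dist(z,X)=t$ and let $a$ be the unit vector of (F2). After reflecting coordinates, $a_j\geq1/\sqrt n$ for some $j$. We take $N=\{j\}$.

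Let $B(p,s)\subset S$ and let $P$ be the union of the voxels of this block. It is a box on which $\dist(\cdot,X)$ attains its minimum at $z$. Hence
\begin{equation}\label{eq:support}
\langle a,y-z\rangle\geq0\qquad\text{for all }y\in P.
\end{equation}
If $s_j=-1$, then $z-e_j\in P$, which contradicts \eqref{eq:support}. This proves (i).

Suppose that $s_j=0$ and let $y\in P+e_j$. Then $|y-z|_\infty\leq2$, and $\langle a,y-z\rangle\geq1/\sqrt n$ by \eqref{eq:support}. Put $R=\tau-t>2n^{3/2}$ and $o=z+Ra=\pi(z)+\tau a$. We get
\[
|y-o|^2\leq4n-\frac{2R}{\sqrt n}+R^2<R^2.
\]
By (F3), $\dist(y,X)\geq\tau-|y-o|>t$. Thus $g>t$ on $B(p,s)+e_j$, which proves (ii).
\end{proof}

\begin{rem}
Pairwise intersecting voxels have a common point. By the nerve theorem, $X$ is therefore also homotopy equivalent to the clique complex of the intersection graph of the voxels that meet it. This graph is the digital model studied in \cite{Evako}.
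\end{rem}

\subsection{Submanifolds}
A factor $\sqrt n$ in Theorem \ref{thm:reach} comes from the bound $a_j\geq1/\sqrt n$. For a manifold we measure distances in the maximum norm instead, which produces normal vectors with few non-zero entries.

\begin{thm}\label{thm:manifold}
Let $X\subset\RR^n$ be a compact $C^\infty$ submanifold without boundary, of dimension $d$ and reach at least $\tau$. If $\tau>18\,n\sqrt{d+1}\,\delta$, then $X\subset U(X)$ is a homotopy equivalence.
\end{thm}

\begin{proof}
Write $U=U(X)$ and let $\dist_\infty$ be the distance in the maximum norm. Choose $0<\epsilon<1/2$ such that $\dist_\infty(p,X)>1/2+2\epsilon$ whenever $Q_p$ misses $X$. By Sard's theorem there is a vector $v$ with $|v|_\infty<\epsilon$ and the following property. For all $p\in\Gamma$, all non-empty $I\subset\{1,\dots,n\}$ and all $\sigma\in\{\pm1\}^I$, the point $(p_i+v_i+\sigma_i/2)_{i\in I}$ is a regular value of
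\begin{equation}\label{eq:sard}
X\times\RR\to\RR^I,\qquad(x,t)\mapsto(x_i-\sigma_it)_{i\in I}.
\end{equation}
Put $g(p)=\dist_\infty(p+v,X)-1/2$. Then $U$ is the union of the voxels with $g\leq\epsilon$. Let $U'$ be the union of those with $g\leq2$.

We first show that $U'$ collapses onto $U$. Add the voxels in order of non-decreasing $g$, and let $p$, $t=g(p)\in(\epsilon,2]$ and $S$ be as in the previous proof. For $q\in\Gamma$ put
\[
P_q=q+v+[-\tfrac12-t,\tfrac12+t]^n.
\]
The interior of $P_q$ misses $X$ if $q\in S$, and $q\in S$ if $P_q$ misses $X$.

Choose $z\in X\cap P_p$ and let $I$ be the set of coordinates in which $z$ lies on a facet of $P_p$. Reflect so that these are all lower facets. By the choice of $v$, the map \eqref{eq:sard} is a submersion at $(z,t)$. Hence $|I|\leq d+1$, and the projection of $T_zX$ to $\RR^I$ has codimension at most one. It follows that the normal vectors at $z$ which are supported on $I$ form a space of dimension at most one.

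Let $B(p,s)\subset S$ and let $P$ be the union of the $P_q$ over this block. Since $t>0$, the interiors of the $P_q$ cover the interior of the box $P$, so the latter misses $X$. It also misses $z+T_zX$, for otherwise a curve in $X$ through $z$ would enter it. By separation there is a unit normal $a$ at $z$ satisfying \eqref{eq:support}. As $P\supset P_p$, this vector is supported on $I$ and has non-negative entries. There is at most one such unit normal, so $a$ does not depend on $s$.

Choose $j$ with $a_j\geq1/\sqrt{d+1}$ and take $N=\{j\}$. Condition (i) follows from \eqref{eq:support} as before. If $s_j=0$ and $y\in P+e_j$, then $|y-z|_\infty\leq2+2t\leq6$, and therefore
\[
|y-z|^2\leq36n<2\tau a_j\leq2\tau\langle a,y-z\rangle.
\]
By (F3) we have $y\notin X$. This proves (ii), so $U'$ collapses onto $U$.

Next we construct a map $U\to X$ that moves points only a little in the maximum norm. For each vertex $w$ of a voxel of $U$ choose $x(w)\in X$ with $|x(w)-w|_\infty\leq1$, and extend multilinearly on each voxel to a map $\lambda:U\to\RR^n$. Thus $y=\sum c_ww$ is sent to $\lambda(y)=\sum c_wx(w)$, where $w$ runs over the vertices of a voxel containing $y$. In particular $|\lambda(y)-y|_\infty\leq1$.

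The points $x(w)$ in this sum lie in a cube of side $3$. With $h=\dist(\lambda(y),X)$ we obtain
\[
h^2\leq\sum c_w|x(w)-\lambda(y)|^2\leq9n/4.
\]
So $h<\tau$ and $\varphi(y)=\pi(\lambda(y))$ is defined. If $h>0$, averaging (F3) at $\varphi(y)$ over the points $x(w)$ gives
\[
h\leq\frac1{2\tau}\Big(\sum c_w|x(w)-\lambda(y)|^2+h^2\Big)\leq\frac{9n}{4\tau}\leq\frac12.
\]
Hence $|\varphi(y)-y|_\infty\leq3/2$. Every voxel meeting the segment from $y$ to $\varphi(y)$ has $g\leq3/2+\epsilon$, so this segment lies in $U'$.

Let $\iota:X\to U$ and $\kappa:U\to U'$ be the inclusions. We have shown that $\kappa\simeq\kappa\iota\varphi$ and that $\kappa$ is a homotopy equivalence. Hence $\iota\varphi\simeq\mathrm{id}_U$. Since $U\subset X_{\sqrt n}$, the projection $\pi$ is a left inverse of $\iota$. Therefore $\iota$ is a homotopy equivalence.
\end{proof}

\subsection{Spheres with spurious homology}
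A large sphere can have a sharply curved coordinate projection. We arrange for this projection to wrap around a unit cube while the remaining coordinates stay inside a single cube of the grid.

\begin{thm}\label{thm:sphere}
There is an absolute constant $c>0$ such that for all $d\geq1$ and $n\geq3(d+1)$ some round $d$-sphere $X\subset\RR^n$ of radius at least $c\,n\sqrt{d+1}\,\delta$ is not homotopy equivalent to $U(X)$.
\end{thm}

\begin{proof}
Translate so that the voxels are the unit cubes with integer vertices. Put $m=d+1$ and let $k$ be the largest power of $2$ with $k\leq n-m$. Then $k>n/3\geq m$. Take $m$ columns of a $k\times k$ Hadamard matrix and add zero rows, to get an $(n-m)\times m$ matrix $H$ with entries in $\{-1,0,1\}$ and $H^TH=kI$.

For $w\in\RR^m$ let $w^0$ be its orthogonal projection to the hyperplane $\sum w_i=0$. With $o=(\frac12,\dots,\frac12)\in\RR^{n-m}$ and $\mu=1+k/64$, define
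\[
\Phi(w)=\big(o+\tfrac18Hw^0,\;w\big),\qquad
G(w)=\mu\sum_i(w_i^2-w_i)-\frac{\mu-1}{m}\Big(\sum_iw_i\Big)^2-1.
\]
For $w_*=(\mu/2,\dots,\mu/2)$ we compute
\[
|\Phi(w)-\Phi(w_*)|^2=|w-w_*|^2+(\mu-1)|w^0|^2=G(w)+1+\frac{\mu^2m}{4}.
\]
Since $\Phi$ is an affine embedding, $X=\Phi(\{G=0\})$ is a round $d$-sphere. Its radius satisfies
\[
R>\frac{\mu\sqrt m}{2}>\frac{n\sqrt{d+1}}{384}.
\]
Thus $R>2\sqrt n$ for all but finitely many pairs $(n,d)$. For the exceptional pairs, a small sphere inside one voxel proves the statement after decreasing $c$. So assume that $R>2\sqrt n$.

We have $G<0$ on $[0,1]^m$. Hence $X$ meets no voxel of the form $Q\times[0,1]^m$, and
\begin{equation}\label{eq:column}
U(X)\cap\big(\RR^{n-m}\times(0,1)^m\big)=\emptyset.
\end{equation}
On the other hand, as $m\geq2$,
\[
G(-e_j)=2\mu-\frac{\mu-1}{m}-1>0,\qquad G(2e_j)=2\mu-\frac{4(\mu-1)}{m}-1>0.
\]
So $G(te_j)=0$ for some $t\in(-1,0)$ and for some $t\in(1,2)$. In both cases the entries of $(te_j)^0$ have absolute values adding up to less than $4$. The first $n-m$ coordinates of $\Phi(te_j)$ therefore lie in $[0,1]$. It follows that $X$ meets all the voxels
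\[
[0,1]^{n-m}\times([0,1]^m\pm e_j),\qquad j=1,\dots,m.
\]
Consequently $U(X)$ contains the $d$-sphere $\Sigma=\{o\}\times\partial[0,1]^m$. By \eqref{eq:column}, projection to $\RR^m$ shows that $[\Sigma]\neq0$ in $H_d(U(X);\QQ)$.

The cube $\{o\}\times[0,1]^m$ lies within distance $2\sqrt n<R$ of any of the points $\Phi(te_j)\in X$ found above. Hence $\pi$ is defined on the union of this cube and $U(X)$, and $\pi_*[\Sigma]=0$. But $\pi:U(X)\to X$ is a retraction, so $\pi_*$ maps $H_d(U(X);\QQ)$ onto $H_d(X;\QQ)\cong\QQ$. We conclude that $\dim H_d(U(X);\QQ)\geq2$.
\end{proof}

\section{Binary images}\label{sec:images}

\subsection{Homotopy guarantees}
To reach the constant $1/4$ we let the index $j$ in Definition \ref{def:regular} depend on the block. The coordinates split into $m$ steep ones and $k=n-m$ flat ones. The main term of the bound will be $\sqrt{km}/2\leq n/4$.

\begin{lemma}\label{lem:steep}
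Let $p\in S\subset\Gamma$. Let $f$ be a function with $1$-Lipschitz gradient on the cube $p+[-1,1]^n$, such that $|\nabla f(p)|>n/4+7\sqrt n$. Suppose that the grid points $q$ of this cube satisfy $f(q)\geq f(p)$ if $q\in S$ and $f(q)\leq f(p)$ if $q\notin S$. Then $p$ is regular for $S$.
\end{lemma}

\begin{proof}
Assume that $p=0$, and reflect so that $a=\nabla f(0)$ has non-negative entries. Put
\[
\theta=n^{1/4}+\tfrac12,\qquad N=\{j:a_j\geq\theta\},\qquad m=|N|,\qquad k=n-m.
\]
For $j\in N$ we have $f(-e_j)\leq f(0)-\theta+1/2<f(0)$. So $-e_j\notin S$, and $s_j\neq-1$ for all $s\in\Lambda$. This gives (i).

Let $s\in\Lambda$ and let $s'$ be obtained from $s$ by replacing the entries in $N$ by zero. Put $c=s'/2$ and $b=(k/4+\sqrt n)^{1/2}$. We claim that $\partial_jf(c)>b$ for some $j\in N$. Otherwise $0\leq a_j\leq b+|a_j-\partial_jf(c)|$ for all $j\in N$. Since $|a-\nabla f(c)|\leq\sqrt k/2$, this gives
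\[
\Big(\sum_{j\in N}a_j^2\Big)^{1/2}\leq b\sqrt m+\frac{\sqrt k}{2}\leq\Big(\frac{n^2}{16}+n^{3/2}\Big)^{1/2}+\frac{\sqrt n}{2}\leq\frac n4+\frac52\sqrt n.
\]
The other coordinates contribute at most $n\theta^2\leq\frac94n^{3/2}$ to $|a|^2$. Hence $|a|\leq n/4+7\sqrt n$, a contradiction. Let $j(s)$ be the least index as in the claim. It depends only on $s'$.

Suppose that $s_j=0$ for $j=j(s)$, and let $q\in B(0,s)$. To prove (ii) it is enough to show that $f(q+e_j)>f(0)$. Write $q+e_j=u+w$, where $u\preceq s'$ and $w$ is a $0/1$ vector supported on $N$ with $\ell\geq1$ non-zero entries. Both $q$ and $u$ belong to $S$.

If $\ell\leq\sqrt n$, the segment from $q$ to $q+e_j$ lies within distance $(k/4+\ell)^{1/2}\leq b$ of $c$. So $\partial_jf>0$ on this segment, and $f(q+e_j)>f(q)\geq f(0)$.

If $\ell>\sqrt n$, we use $|\nabla f(u)-a|\leq\sqrt n$ to get
\[
f(u+w)-f(u)\geq\langle\nabla f(u),w\rangle-\frac\ell2\geq\theta\ell-\sqrt{n\ell}-\frac\ell2=n^{1/4}\ell-\sqrt{n\ell}>0.
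\]
As $f(u)\geq f(0)$, the proof is complete.
\end{proof}

\begin{thm}\label{thm:image}
If $D\subset\RR^n$ is $r$-regular and $r\geq(n/4+10\sqrt n)\,\delta$, then $T(D\cap\Gamma)$ and $V(D\cap\Gamma)$ are homotopy equivalent to $D$.
\end{thm}

\begin{proof}
Put $h=\sqrt n/2$ and $A_t=D_t\cap\Gamma$. If $|\rho(p)|\leq3h$, then $|\rho|\leq5h$ on $p+[-1,1]^n$. By Lemma \ref{lem:signed}, the functions $\pm(r-5h)\rho$ have $1$-Lipschitz gradient on this cube, of length $r-5h>n/4+7\sqrt n$.

Pass from $A_0$ to $A_{2h}$ by adding points in order of non-decreasing $\rho$. Lemma \ref{lem:steep} with $f=(r-5h)\rho$ and Lemma \ref{lem:collapse}(1) show that $T(A_{2h})$ collapses onto $T(A_0)$. Similarly, pass from $A_0$ to $A_{-3h}$ by removing points in order of non-increasing $\rho$. Using $f=-(r-5h)\rho$ and Lemma \ref{lem:collapse}(2), we see that $V(A_0)$ collapses onto $V(A_{-3h})$.

Since $\rho$ is $1$-Lipschitz,
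\[
D_{-h}\subset T(A_0)\subset D_h\subset T(A_{2h}),\qquad
V(A_{-3h})\subset D_{-2h}\subset V(A_0)\subset D_h.
\]
By Lemma \ref{lem:six}, both $T(A_0)$ and $V(A_0)$ are homotopy equivalent to $D_h$, and hence to $D$.
\end{proof}

\subsection{Optimality of the constant}
We construct two diffeomorphic solids whose images have different Euler characteristics. Near the origin their boundaries are quadrics, chosen so that each steep direction is reversed at exactly one vertex of a lattice cube.

\begin{thm}\label{thm:quarter}
For every $\epsilon>0$ and all sufficiently large $n$ there is an $r$-regular set $D\subset\RR^n$ with $r\geq(1/4-\epsilon)n\delta$ and $\chi(V(D\cap\Gamma))\neq\chi(D)$. The same holds with $T$ in place of $V$.
\end{thm}

\begin{proof}
Hadamard matrices of orders $2$ and $12$ exist, and hence of all orders $2^i12^j$. Since $\log_212$ is irrational, there is such an order $k\leq n/2$ with $k=(1/2-o(1))n$. Let $H$ be a Hadamard matrix of order $k$ with rows $h_1,\dots,h_k$. A given column is constant for only $2$ of the $2^k$ ways to change the signs of the rows. We may therefore assume that no column is constant.

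Write $x=(u,w,y)\in\RR^k\times\RR^k\times\RR^{n-2k}$ and take $\Gamma=(\ZZ+\frac12)^k\times\ZZ^{n-k}$. The points of $\Gamma$ of least norm form the set $F=\{\pm\frac12\}^k\times\{0\}\times\{0\}$.

Fix a smooth function $\psi_0:\RR\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put
\[
\psi(x)=\psi_0\Big(\frac{4\log(|x|/(2\sqrt n))}{\log n}\Big).
\]
Then $\psi=1$ for $|x|\leq2\sqrt n$ and $\psi=0$ for $|x|\geq2n^{3/4}$. For $0<\eta<1/2$ define
\[
f(x)=\frac{k-1}{2}\sum_{j=1}^kw_j-\psi(x)\langle w,Hu\rangle-\eta|x|^2.
\]
On $F$ this function takes the value $c_0=-\eta k/4$. For $q\in\Gamma\setminus F$, the difference $f(q)-c_0$ is a non-constant affine function of $\eta$. We choose $\eta$ so that none of these differences vanishes.

We first estimate the regularity of the level sets. The quadratic form $\langle w,Hu\rangle$ has Hessian of norm $\sqrt k$. The first and second derivatives of $\psi$ are $O(|x|^{-1}/\log n)$ and $O(|x|^{-2}/\log n)$. Hence the Hessian of $f$ has norm at most $M=(1+o(1))\sqrt k$ on all of $\RR^n$.

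The linear term of $f$ has gradient of length $\alpha=(k-1)\sqrt k/2$. For $|x|\leq2n^{3/4}$ we have
\[
|\nabla f|\geq\alpha-O(\sqrt k\,n^{3/4})=(1-o(1))\alpha.
\]
Elsewhere $|\nabla f|^2=\alpha^2-4\eta f$. So $|\nabla f|\geq(1-o(1))\alpha$ on $\{f\leq0\}$. By Taylor's formula, at a point of a level set $\{f=c\}$ with $c\leq0$ the two tangent open balls of radius $|\nabla f|/M$ lie in $\{f>c\}$ and $\{f<c\}$. The compact sets $\{f\geq c\}$ with $c\leq0$ are therefore mutually diffeomorphic, and they are $r$-regular with
\[
r=(1-o(1))\frac\alpha M=\Big(\frac14-o(1)\Big)n.
\]

Put $A=\{f\geq c_0\}\cap\Gamma$. For $c_1$ slightly larger than $c_0$ we have $\{f\geq c_1\}\cap\Gamma=A\setminus F$. The statement for $V$ will follow once we show that $V(A)$ and $V(A\setminus F)$ have different Euler characteristics.

Let $\mathcal K$ be the set of lattice cubes with all vertices in $A$ and at least one vertex in $F$. Each of them is the product of a cube $C$ in the $(u,y)$-coordinates and a cube $C(0,s)$ in the $w$-coordinates. On $\{w=0\}$ we have $f=-\eta|x|^2$, so $C$ must be a face of $[-\frac12,\frac12]^k\times\{0\}$. At the vertices of such a product $\psi=1$, and
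\[
f-c_0=\sum_{j=1}^k\big(\gamma_j(u)w_j-\eta w_j^2\big),\qquad\gamma_j(u)=\frac{k-1}{2}-\langle h_j,u\rangle.
\]
Here $\gamma_j(u)=-1/2$ if $u=h_j/2$, and $\gamma_j(u)\geq1/2$ for all other $u\in\{\pm\frac12\}^k$. As $\eta<1/2$, the product belongs to $\mathcal K$ if and only if $s_j\gamma_j>0$ at all vertices of $C$ for every $j$ with $s_j\neq0$.

For fixed $C$ these are independent conditions on the entries of $s$. No non-zero value of $s_j$ is allowed if $\dim C>0$ and $C$ contains $h_j/2$. Exactly one is allowed otherwise. The sum of $(-1)^{\dim C(0,s)}$ over the allowed $s$ is thus $1$ if $\dim C>0$ and $C$ contains all the points $h_j/2$, and it is $0$ otherwise. Since no column of $H$ is constant, the only face containing all these points is the whole cube. Hence
\begin{equation}\label{eq:euler}
\chi(V(A))-\chi(V(A\setminus F))=\sum_{K\in\mathcal K}(-1)^{\dim K}=(-1)^k.
\end{equation}
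So one of the sets $\{f\geq c_0\}$ and $\{f\geq c_1\}$ has the required property.

For $T$, take a very large closed ball $B$ about the origin and $c_2$ slightly smaller than $c_0$. The sets $E=B\cap\{f\leq c_0\}$ and $E'=B\cap\{f\leq c_2\}$ are diffeomorphic and $r$-regular. Their images are
\[
E'\cap\Gamma=(B\cap\Gamma)\setminus A,\qquad E\cap\Gamma=(E'\cap\Gamma)\cup F.
\]
Under the correspondence $Q_p^s\leftrightarrow C(p,s)$, the faces of $T(E\cap\Gamma)$ outside $T(E'\cap\Gamma)$ correspond exactly to the cubes in $\mathcal K$. By \eqref{eq:euler}, the Euler characteristics of these two complexes differ by $(-1)^{n-k}$. So one of $E$ and $E'$ has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Attali} D. Attali, H. Dal Poz Kou\v{r}imsk\'a, C. Fillmore, I. Ghosh, A. Lieutier, E. Stephenson and M. Wintraecken. Tight bounds for the learning of homotopy \`a la Niyogi, Smale, and Weinberger for subsets of Euclidean spaces and of Riemannian manifolds. arXiv:2206.10485.

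\bibitem{BHJM} U. Bauer, D. Hien, O. Junge and K. Mischaikow. Cycling signatures: identifying cycling motions in time series using algebraic topology. arXiv:2312.04734.

\bibitem{BB} M. Bestvina and N. Brady. Morse theory and finiteness properties of groups. \emph{Invent. Math.} 129, 1997.

\bibitem{BW} J.-D. Boissonnat and M. Wintraecken. The topological correctness of PL approximations of isomanifolds. \emph{Found. Comput. Math.} 22, 2022.

\bibitem{CKR} A. Choudhary, M. Kerber and S. Raghvendra. Improved topological approximations by digitization. arXiv:1812.04966.

\bibitem{Evako} A. V. Evako. Topology-preserving digitization of $n$-dimensional objects by constructing cubical models. arXiv:1506.02678.

\bibitem{Federer} H. Federer. Curvature measures. \emph{Trans. Amer. Math. Soc.} 93, 1959.

\bibitem{Forman} R. Forman. Morse theory for cell complexes. \emph{Adv. Math.} 134, 1998.

\bibitem{Galehouse} B. Galehouse. \emph{Topologically accurate meshing using domain subdivision techniques}. PhD thesis, New York University, 2009.

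\bibitem{KMM} T. Kaczynski, K. Mischaikow and M. Mrozek. \emph{Computational Homology}. Springer, 2004.

\bibitem{KR} T. Y. Kong and A. Rosenfeld. Digital topology: introduction and survey. \emph{Comput. Vision Graphics Image Process.} 48, 1989.

\bibitem{MW} K. Mischaikow and T. Wanner. Probabilistic validation of homology computations for nodal domains. \emph{Ann. Appl. Probab.} 17, 2007.

\bibitem{NSW} P. Niyogi, S. Smale and S. Weinberger. Finding the homology of submanifolds with high confidence from random samples. \emph{Discrete Comput. Geom.} 39, 2008.

\bibitem{Pavlidis} T. Pavlidis. \emph{Algorithms for Graphics and Image Processing}. Computer Science Press, 1982.

\bibitem{PV} S. Plantinga and G. Vegter. Isotopic approximation of implicit curves and surfaces. In \emph{Symposium on Geometry Processing}, 2004.

\bibitem{PS} D. Platt and R. S\'anchez Gal\'an. Lower bounds for the reach and applications. arXiv:2505.08427.

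\bibitem{RWS} V. Robins, P. J. Wood and A. P. Sheppard. Theory and algorithms for constructing discrete Morse complexes from grayscale digital images. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 33, 2011.

\bibitem{Serra} J. Serra. \emph{Image Analysis and Mathematical Morphology}. Academic Press, 1982.

\bibitem{SK} P. Stelldinger and U. K\"othe. Towards a general sampling theory for shape preservation. \emph{Image Vision Comput.} 23, 2005.

\bibitem{SLS} P. Stelldinger, L. J. Latecki and M. Siqueira. Topological equivalence between a 3D object and the reconstruction of its digital image. \emph{IEEE Trans. Pattern Anal. Mach. Intell.} 29, 2007.

\end{thebibliography}

\end{document}
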